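\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\proclaim#1{\par\vskip0.6em\noindent{\bf #1}\ \ \begingroup\it}
\def\endproclaim{\par\endgroup\vskip0.6em}
\def\demo#1{\par\vskip0.4em\noindent{\bf #1}\ \ }
\def\done{\hfill$\square$\par\vskip0.5em}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The threshold in Erd\H{o}s's completeness criterion]
{Finite sum sets and the exact threshold in Erd\H{o}s's completeness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $\rho\ge2$ we find the least $M$ with the following property:
a set $A\subset\N$ with at least $M$ elements in each large interval
$(\rho^k,\rho^{k+1}]$ is strongly complete whenever $\sum_{a\in A}\|a\theta\|$
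diverges for all $\theta\notin\Z$. It is $\lfloor2\rho(\rho-1)\rfloor+1$.
The dyadic value, left open by Fan, is therefore five. We also obtain the
optimal form of a 1961 conjecture of Erd\H{o}s: three elements in each interval
$(x,2x]$ are known to suffice, and we show that two do not.
\end{abstract}
\subjclass[2020]{11B13, 11B75, (11J71, 37A44)}
\keywords{Complete sequence, finite sum set, IP-convergence, Bohr set,
Erd\H{o}s--Taylor sequence.}
\maketitle

\section*{\S0 Introduction}

For $A\subset\N$, let $\FS(A)$ be the set of sums of finitely many distinct
elements of $A$, including the empty sum $0$, and put
$$\Sigma_A(x):=\sum_{a\in A,\ a<x}a .$$
The set $A$ is {\it complete} if $\FS(A)$ contains all large integers, and
{\it strongly complete} if $A\setminus F$ is complete for every finite $F$.

\subsection*{IP-convergence and the groups $G_p$}
Let $\|x\|$ be the distance from $x$ to $\Z$, let $\T=\R/\Z$, and for infinite
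$A\subset\N$ let
\begin{align*}
G_p(A)&:=\Big\{\theta\in\T:\ \sum_{a\in A}\|a\theta\|^p<\infty\Big\}
\qquad(0<p<\infty),\\
G_\infty(A)&:=\{\theta\in\T:\ \|a\theta\|\to0\text{ as }a\to\infty,\ a\in A\}.
\end{align*}
Aaronson, Hosseini and Lema\'nczyk \cite{AHL} used these groups to decide when
a weakly mixing transformation can be rigid along a finite sum set. Their guiding
idea is that invariance under all finite sums from the tails of $A$ produces
frequencies in $G_p(A)$. For a single frequency this is
\cite[Proposition 1.1]{AHL}:
\begin{equation}\label{IP}
\theta\in G_1(A)\iff
\sup\big\{\|u\theta\|:\ u\in\FS(A\cap[N,\infty))\big\}
\xrightarrow[N\to\infty]{}0 .
\end{equation}

If $0\ne\theta\in G_1(A)$, then by \eqref{IP} the finite sum set of some tail of
$A$ contains no two consecutive integers. So $G_1(A)=\{0\}$ is necessary for
strong completeness. Our subject is how dense $A$ must be for this condition to
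be sufficient.

\subsection*{The criteria of Cassels, Erd\H{o}s and Fan}
Cassels \cite{C} proved that $A$ is complete if $G_2(A)=\{0\}$ and
$|A\cap(x,2x]|/\log\log x\to\infty$. Erd\H{o}s \cite[p.~231]{Er} conjectured
that $G_1(A)=\{0\}$ and $|A\cap(x,2x]|\to\infty$ are enough. Building on work of
Bergelson and Simmons \cite{BS}, Fan \cite{Fa} recently proved this, and showed
that a bounded number of elements per interval suffices.

For $\rho>1$, call $I_k:=(\rho^k,\rho^{k+1}]$ the $k$-th {\it block}. Following
\cite{Fa}, let $M^*_\rho$ be the least positive integer $M$ such that
$$G_1(A)=\{0\}\ \text{ and }\ |A\cap I_k|\ge M\ \text{for all large }k
\quad\Longrightarrow\quad A\text{ is strongly complete}.$$
Fan proved \cite[Theorem 1.1]{Fa} that
\begin{equation}\label{fan}
M^*_\rho\le\min\Big\{2\lceil\rho(\rho-1)\rceil+1,\
2\Big\lceil\frac{\rho^3}{\rho+1}\Big\rceil\Big\},
\end{equation}
so that $M_2^*\le5$. He left the exact value open, noting that $M_2^*=2$ would
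imply a conjecture of Hegyv\'ari. He also proved \cite[Theorem 1.2]{Fa} that $A$
is strongly complete if $G_1(A)=\{0\}$ and
\begin{equation}\label{slide}
|A\cap(x,\rho x]|\ge2\lceil\rho\rceil-1\quad\text{for all large }x .
\end{equation}

\subsection*{\large Results}

\proclaim{Theorem 1} Let $\rho\ge2$ be real and let $M\in\N$.
\begin{enumerate}
\item[(i)] If $M>2\rho(\rho-1)$, then every $A\subset\N$ with $G_1(A)=\{0\}$ and
at least $M$ elements in each large block is strongly complete.
\item[(ii)] If $M\le2\rho(\rho-1)$, then there is an incomplete $A\subset\N$ with
$G_\infty(A)=\{0\}$ and exactly $M$ elements in each large block.
\end{enumerate}
Consequently
$$M^*_\rho=\lfloor2\rho(\rho-1)\rfloor+1,\qquad\text{and in particular }M_2^*=5 .$$
\endproclaim

For integer $\rho$, part (i) is contained in \eqref{fan}. For other $\rho$ it can
be stronger: at $\rho=5/2$, for instance, it gives $8$ where \eqref{fan} gives $9$.

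\proclaim{Theorem 2} For every integer $\rho\ge2$ there is an incomplete
$A\subset\N$ with $G_\infty(A)=\{0\}$ and $|A\cap(x,\rho x]|\ge2\rho-2$ for all
large $x$.
\endproclaim

Thus \eqref{slide} is optimal for every integer $\rho\ge2$. In Erd\H{o}s's
formulation, the exact number of elements needed in $(x,2x]$ is three.

Theorem 1(i) rests on a criterion which does not mention blocks. Call an infinite
set $B\subset\N$ {\it filling} if
$$\Delta(B):=\sup_{b\in B}\big(b-\Sigma_B(b)\big)<\infty .$$
Say that an infinite set $C=\{c_1<c_2<\cdots\}$ has {\it bounded ratios} if
$\sup_ic_{i+1}/c_i<\infty$.

\proclaim{Theorem 3} Let $B,C\subset\N$ be disjoint. Suppose that $B$ is filling,
that $C$ has bounded ratios, and that $G_1(B\cup C)=\{0\}$. Then $\FS(B\cup C)$
contains arbitrarily long intervals. If $B'$ is a filling set disjoint from
$B\cup C$, then $B\cup B'\cup C$ is strongly complete.
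\endproclaim

Fan's three-component criterion \cite[\S2]{Fa} gives the second conclusion when
$G_1(C)=\{0\}$. The weaker hypothesis matters near the threshold. There the
elements responsible for the divergence of $\sum\|a\theta\|$ may be exactly those
which cannot be spared for $C$.

\subsection*{Finite sum invariance and Theorem 3}
We show that the differences of finite sums from a far tail of $B\cup C$ can
absorb finite sums from $C$, any prescribed number of times, at the price of using
earlier terms. The tool is a maximal pattern argument taken from Feng's work on
the weak separation condition \cite[\S2]{Fe}, where it is credited to \cite{FL}.
The absorbed sums fill a Bohr set, and \eqref{IP} shows that its frequencies cause
no obstruction. The use of Bohr sets for completeness is due to \cite{BS}, and the
final step (long intervals plus bounded gaps) goes back to Graham \cite{G}.

\subsection*{Erd\H{o}s--Taylor sequences and the counterexamples}
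The sequences $b_{n+1}=a_nb_n+1$ of Erd\H{o}s and Taylor \cite{ET} are nearly
multiplicative, yet their groups $G_p$ can be trivial
\cite[Proposition 3.3]{AHL}. Our examples consist of long runs of multiples, or
near multiples, of primes $t_s$ with $t_{s+1}=q_st_s+v_s$. The remainders $v_s$
are chosen so that two symmetric residue classes stay unrepresented at every
stage.

As long as the sum of the earlier terms is at most about $2t_{s+1}$, we can also
keep $v_{s+1}/t_{s+1}$ very small, and this makes $G_\infty$ trivial. With $M$
elements per block that sum can be made about $Mt_{s+1}/(\rho(\rho-1))$, which
explains the threshold.

\subsection*{Organization of the paper}
In \S1 we collect three standard lemmas. Theorem 3 is proved in \S2. In \S3 we
split a set with enough elements per block into three parts and deduce
Theorem 1(i). The counterexamples are built in \S4, which is independent of \S2
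and \S3. In \S5 we comment on the hypotheses and on the range $\rho<2$, which we
do not settle.

\section*{\S1 Gaps, chains and Bohr sets}

\subsection*{Gaps}
If $B$ is filling and $A\supset B$, then $\Sigma_A(x)\ge x-\Delta(B)$ for all $x$,
as one sees by considering the least $b\in B$ with $b\ge x$. The property of being
filling survives adding elements and deleting finitely many. The next lemma is
well known (cf.\ \cite[Lemma 3.2]{BE}).

\proclaim{Lemma 1.1} Suppose that $\Sigma_A(x)\ge x-\Delta$ for all $x$, and let
$n<N\le\infty$. Then consecutive elements of $\FS(A\cap[n,N))$ differ by at most
$\Delta+\Sigma_A(n)$.
\endproclaim

\demo{Proof} Adjoin the elements of $A\cap[n,N)$ in increasing order. Adjoining
$a$ replaces the current finite sum set $Y$ by $Y\cup(Y+a)$. Here $\min Y=0$ and
$\max Y=\Sigma_A(a)-\Sigma_A(n)\ge a-\Delta-\Sigma_A(n)$, so no larger gap is
created.\done

\subsection*{Chains}

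\proclaim{Lemma 1.2} Let $w_1<\dots<w_n$ be positive integers with
$w_{i+1}\le\lambda w_i$. Let $\alpha\in\R$ and $0<\eta<1/(2\lambda)$. If
$|w_1\alpha|\le\eta$ and $\|w_i\alpha\|\le\eta$ for all $i$, then
$|w_n\alpha|\le\eta$.

In particular, if $C$ has bounded ratios, then $G_\infty(C)$ is countable.
\endproclaim

\demo{Proof} If $|w_i\alpha|\le\eta$, then $|w_{i+1}\alpha|<\frac12$, whence
$|w_{i+1}\alpha|=\|w_{i+1}\alpha\|\le\eta$.

Now let $\lambda$ bound the ratios of $C$. By the first assertion, distinct points
of $\{\theta:\|c_i\theta\|\le\eta/2\ \forall\,i\ge j\}$ are more than $\eta/c_j$
apart. So these sets are finite, and their union over $j$ contains
$G_\infty(C)$.\done

\subsection*{Bohr sets}
For $\Theta\in\T^d$, let $\|\Theta\|$ be the largest of the norms of its
coordinates. We shall use the following theorem \cite{Bo}, \cite{Fo}.

\proclaim{Bogolyubov's theorem} If $X\subset\N\cup\{0\}$ has positive lower
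density, then there are $d\ge1$, $\Theta\in\T^d$ and $\eps>0$ such that
$X+X-X-X$ contains every $u\in\Z$ with $\|u\Theta\|<\eps$.
\endproclaim

The argument for the following consequence of \eqref{IP} is that of
\cite[proof of Theorem 2.1]{BS}.

\proclaim{Lemma 1.3} If $G_1(A)=\{0\}$, then for all $\Theta\in\T^d$ and $N\ge1$
the set $\FS(A\cap[N,\infty))\,\Theta$ is dense in $H:=\overline{\Z\Theta}$.
\endproclaim

\demo{Proof} Let $K_N$ be the closure of this set, and let $K=\bigcap_NK_N$. A
finite sum from $A\cap[N,\infty)$, added to a finite sum from a sufficiently far
tail, is again a finite sum from $A\cap[N,\infty)$. Hence $K$ is a compact
subsemigroup of $H$, and so a subgroup.

If $K\ne H$, then some $\xi\in\Z^d$ annihilates $K$ while
$\theta:=\xi\cdot\Theta\ne0$. The compact sets $K_N$ decrease to $K$, so
$\sup_{x\in K_N}\|\xi\cdot x\|\to0$. By \eqref{IP}, $\theta\in G_1(A)$, a
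contradiction.\done

\section*{\S2 Proof of Theorem 3}

In this section $A:=B\cup C$, $\Sigma:=\Sigma_A$ and $\Delta:=\Delta(B)$. For
$n<N$ put
$$Y_n^N:=\FS(A\cap[n,N)),\quad Y_n:=\FS(A\cap[n,\infty)),\quad
Z_n:=\FS(C\cap[n,\infty)),$$
and let $D_n^N:=Y_n^N-Y_n^N$ and $D_n:=Y_n-Y_n$. Note that $D_n^N+D_N=D_n$. Our
aim is to show that $D_n=\Z$ for every $n$.

The first lemma says that a small difference formed from late terms can also be
formed from earlier ones.

\proclaim{Lemma 2.1} Fix $n$. For all sufficiently large $N$, every $v\in D_N$
with $|v|\le\frac23\Sigma(N)$ belongs to $D_n^N$.
\endproclaim

\demo{Proof} Let $g:=\Delta+\Sigma(n)$. Among all intervals of $g$ consecutive
non-negative integers, choose one, $J$, for which $P:=Y_n\cap J$ has the largest
cardinality. Let $N$ be so large that
$$P\subset Y_n^N\quad\text{and}\quad
\max J+\tfrac23\Sigma(N)\le\Sigma(N)-\Sigma(n)=\max Y_n^N .$$
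If $u'\in Y_N$, then $P+u'\subset Y_n\cap(J+u')$. By maximality,
\begin{equation}\label{max}
Y_n\cap(J+u')=P+u'\qquad(u'\in Y_N).
\end{equation}

Now let $v=u'-u$ with $u,u'\in Y_N$. By symmetry we may assume that
$0\le v\le\frac23\Sigma(N)$. Then $J+v\subset[0,\max Y_n^N]$, so by Lemma 1.1
there is $w\in Y_n^N\cap(J+v)$. We have $w+u\in Y_n\cap(J+u')$, and \eqref{max}
gives $w-v\in P\subset Y_n^N$. Hence $v\in D_n^N$.\done

\proclaim{Lemma 2.2} Fix $n$. For all sufficiently large $N$,
$$D_N+Z_N\subset D_n\quad\text{and}\quad D_N-Z_N\subset D_n .$$
\endproclaim

\demo{Proof} Let $u,u'\in Y_N$ and $z\in Z_N$. By Lemma 1.1, applied to $B$,
there is $\bar u\in\FS(B\cap[N,\infty))$ with
$$|u-\bar u|\le\tfrac12\big(\Delta+\Sigma_B(N)\big)\le\tfrac23\Sigma(N),$$
the last inequality holding for large $N$. As $u-\bar u\in D_N$, Lemma 2.1 gives
$u-\bar u\in D_n^N$. Since $B$ and $C$ are disjoint, $\bar u+z\in Y_N$. Therefore
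$$u-u'+z=(u-\bar u)+\big((\bar u+z)-u'\big)\in D_n^N+D_N=D_n .$$
The second inclusion follows because $D_N$ and $D_n$ are symmetric.\done

\demo{Completion of the proof}
Fix $n$, and let $k\in\N$ bound the ratios of $C$. The sets $Z_N$ decrease with
$N$. So, applying Lemma 2.2 in succession $4k$ times, we find $N$ such that
\begin{equation}\label{absorb}
D_N+X+X-X-X\subset D_n,\qquad
X:=\underbrace{Z_N+\dots+Z_N}_{k\text{ times}} .
\end{equation}

The set $X$ consists of the finite sums $\sum e_cc$ over $c\in C\cap[N,\infty)$
with $0\le e_c\le k$. Since $c_{i+1}\le kc_i$, the greedy algorithm shows that
every natural number is within $\min(C\cap[N,\infty))$ of $X$. So $X$ has positive
lower density. Let $\Theta$ and $\eps$ be given by Bogolyubov's theorem.

For any $m\in\Z$, Lemma 1.3 provides $u\in Y_N\subset D_N$ with
$\|(m-u)\Theta\|<\eps$. Then $m-u\in X+X-X-X$, and $m\in D_n$ by \eqref{absorb}.
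Thus $D_n=\Z$.

In particular $1\in D_n$ for every $n$. So there are pairwise disjoint finite sets
$F_1,F_2,\ldots\subset A$ such that each $\FS(F_i)$ contains two consecutive
integers. Then $\FS(F_1\cup\dots\cup F_L)$ contains $L+1$ consecutive integers.
This proves the first assertion.

By Lemma 1.1, $\FS(B')$ has bounded gaps. Its sum with a long enough interval in
$\FS(A)$ therefore contains all large integers, and $A\cup B'$ is complete. All
the hypotheses survive the deletion of finitely many elements, so $A\cup B'$ is
strongly complete.\done

\section*{\S3 Splitting, and the proof of Theorem 1(i)}

Fix $\rho\ge2$ and an integer $M$ with
$$\delta:=M-2\rho(\rho-1)>0 .$$
Note that $M\ge5$ and $2\rho^2=2\rho+M-\delta$. We shall share the elements of $A$
between two sets, from the top downwards, recording how much each set still needs
from the elements below.

\subsection*{Demands}
A {\it state} is a pair of positive numbers, the {\it demands} of two sides.
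{\it Giving} the number $a$ to a side with demand $x$ replaces $x$ by
$\max\{x-a,a\}$. The meaning of this rule is as follows. Suppose that a side
starts with demand $T$ and is given the elements of a finite set $P$ in decreasing
order. By induction, its final demand is
\begin{equation}\label{demand}
\max\Big\{T-\sum_{b\in P}b,\ \ \max_{b\in P}\big(b-\Sigma_P(b)\big)\Big\}.
\end{equation}

The {\it slack} of a state $(x,y)$ is $2\rho-x-y$. The state is {\it admissible}
if its slack is non-negative, and {\it level} if $x,y\le\rho$.

\proclaim{Lemma 3.1} Let $1<a_1\le\dots\le a_M\le\rho$, and let $(x,y)$ be
admissible with slack $\sigma$. Start from the state $(\rho x,\rho y)$ and give
out the $a_i$ in the order $a_M,a_{M-1},\dots$. Then at least one of the following
holds.
\begin{enumerate}
\item[($\alpha$)] All the $a_i$ can be given out so that the final slack is at
least $\sigma+\delta/2$.
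\item[($\beta$)] All the $a_i$ can be given out so that the final state is level.
Moreover, $a_M,\dots,a_2$ can be given out, withholding $a_1$, so that the final
state is admissible.
\end{enumerate}
\endproclaim

\demo{Proof} The initial total demand is $2\rho+M-\delta-\rho\sigma$. Give each
$a_i$ in turn to a side with the larger demand. As long as that demand is at least
$2a_i$, the total decreases by exactly $a_i$.

\smallskip\noindent{\it Case 1: this is so for all $i\ge2$.}
The total demand before $a_1$ is given out is then
$$s\le2\rho+1-\delta-\rho\sigma-(M-1)(a_1-1),$$
and afterwards it is at most $\max\{s-a_1,\ a_1+s/2\}$. We have
$s-a_1\le2\rho-\delta-\sigma$. Since $M\ge3$ and $\rho\ge2$, we also have
$$a_1+\frac s2\le\rho+\frac32-\frac\delta2-\frac{\rho\sigma}2
\le2\rho-\frac\delta2-\sigma .$$
So ($\alpha$) holds.

\smallskip\noindent{\it Case 2: the larger demand is less than $2a_i$ for the
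first time at some $i\ge2$.}
At that moment the total is at most $2\rho+M-(M-i)a_i$, so the smaller demand $z$
satisfies
\begin{equation}\label{small}
z\le\rho+\frac i2-\frac{M-i}2\,(a_i-1).
\end{equation}
The side which receives $a_i$ now has demand $a_i\le\rho$. Give the remaining
numbers to the other side. After receiving $r$ of them, its demand is at most
$\max\{\rho,z-r\}$.

For $r=i-1$, \eqref{small} gives $z-r\le\rho$, because $i\ge2$. So the final state
is level.

If $a_1$ is withheld, then $r=i-2$. When $i\ge4$, we again have $z-r\le\rho$. When
$i\le3$, we have $M-i\ge2$, and \eqref{small} gives
$$a_i+z-r\le\rho+1+\frac i2-(i-2)\le\rho+2\le2\rho .$$
In both cases the final total is at most $2\rho$. So ($\beta$) holds.\done

\subsection*{Segments}
Let $L:=2\lfloor4\rho/\delta\rfloor+2$, and suppose that $|A\cap I_k|\ge M$ for
all $k\ge k_0$.

\proclaim{Lemma 3.2} For each $k\ge k_0+L$ there are an integer $j\in[k-L,k)$ and
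pairwise disjoint subsets $P^0,P^1,\{c\}$ of $A\cap(\rho^j,\rho^k]$ such that, for
$P=P^0$ and for $P=P^1$,
\begin{equation}\label{segment}
\sum_{b\in P}b\ge\rho^{k+1}-\rho^{j+1},\qquad
b-\Sigma_P(b)\le\rho^{j+1}\quad(b\in P).
\end{equation}
\endproclaim

\demo{Proof} Start with both demands equal to $\rho^{k+1}$. Treat the blocks
$I_{k-1},I_{k-2},\dots$ in turn, using $M$ elements of $A$ from each. On $I_l$ we
measure in units of $\rho^l$, so passing to the next block multiplies both demands
by $\rho$. In units of $\rho^k$ the initial state is $(\rho,\rho)$, which is
admissible. Thus Lemma 3.1 applies to each block in turn.

Whenever ($\beta$) fails, use ($\alpha$). The slack is always less than $2\rho$,
so ($\beta$) holds at least once in any $L/2$ consecutive blocks. The first time
it holds, withhold the smallest of the $M$ elements and call it $c$. The second
time, say on $I_j$, pass to a level state and stop.

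Let $P^0,P^1$ be the sets given to the two sides. In the original units both final
demands are at most $\rho^{j+1}$. By \eqref{demand}, this is \eqref{segment}.\done

\demo{Proof of Theorem 1(i)}
For each $k\ge k_0+L$ fix $j=j(k)$ as in Lemma 3.2. Iterating the map
$k\mapsto j(k)$ leads from any such $k$ into the finite set $[k_0,k_0+L)$, and
each integer has at most $L$ preimages. By K\"onig's lemma there is an infinite
sequence $k_1<k_2<\cdots$ with $k_i=j(k_{i+1})$. Let $P_i^0,P_i^1$ and $c_i$ be
the corresponding subsets and element of $A\cap(\rho^{k_i},\rho^{k_{i+1}}]$. The
set $C:=\{c_i:i\ge1\}$ has ratios at most $\rho^{2L}$.

For $\omega\in\{0,1\}^\N$ put
$$B'_\omega:=\bigcup_{i\ge1}P_i^{1-\omega_i},\qquad
B_\omega:=A\setminus(B'_\omega\cup C)\supset\bigcup_{i\ge1}P_i^{\omega_i}.$$
If $b\in P_i^{1-\omega_i}$, then summing \eqref{segment} over the earlier segments
gives
$$\Sigma_{B'_\omega}(b)\ge\big(\rho^{k_i+1}-\rho^{k_1+1}\big)
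+\big(b-\rho^{k_i+1}\big)=b-\rho^{k_1+1}.$$
So $B'_\omega$ is filling, and in the same way so is $B_\omega$.

Choose the $\omega_i$ by independent tosses of a fair coin. Let
$0\ne\theta\in G_1(C)$. Since $G_1(A)=\{0\}$, we have
$\sum_{a\in A\setminus C}\|a\theta\|=\infty$. The event $[\theta\in G_1(B_\omega)]$
is a tail event. If it had probability one, it would hold for both $\omega$ and
$1-\omega$, for some $\omega$. This is impossible, because
$B_\omega\cup B_{1-\omega}=A\setminus C$. So the event has probability zero.

By Lemma 1.2, $G_1(C)$ is countable. Hence $G_1(B_\omega\cup C)=\{0\}$ almost
surely. For such an $\omega$, Theorem 3 shows that
$A=B_\omega\cup B'_\omega\cup C$ is strongly complete.\done

\section*{\S4 Sequences of Erd\H{o}s--Taylor type}

\subsection*{A sufficient condition}
Fix an integer $Q\ge0$ and a real number $\lambda>1$. Consider odd primes
$t_0=3,t_1,t_2,\dots$, positive integers $v_0=1,v_1,v_2,\dots$, and finite sets
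$A_s\subset\N\cap[t_s,t_{s+1})$ for $s\ge1$. Let $S_s$ be the sum of the elements
of $A_1\cup\dots\cup A_s$, with $S_0=0$. We impose the following conditions, the
first two for $s\ge0$ and the last two for $s\ge1$.
\begin{enumerate}
\item[(a)] $t_{s+1}\equiv v_{s+1}\equiv v_s\pmod{t_s}$ and
$v_{s+1}\equiv S_s+Q\pmod 2$.
\item[(b)] $S_s+Qt_s<2t_{s+1}+v_{s+1}$, \ $v_{s+1}\le2^{-s-1}t_{s+1}$, \ and
$t_{s+1}>2t_s$.
\item[(c)] Each $a\in A_s$ satisfies $a\equiv i(a)\,t_{s-1}\pmod{t_s}$, where the
$i(a)$ are non-negative integers with $\sum_{a\in A_s}i(a)=Q$.
\item[(d)] $A_s$ contains multiples $w_1t_s<\dots<w_nt_s$ of $t_s$ with $w_1=1$,
$w_{i+1}\le\lambda w_i$ and $t_{s+1}\le\lambda w_nt_s$.
\end{enumerate}
Let $A:=\bigcup_{s\ge1}A_s$.

\proclaim{Proposition 4.1} If {\rm(a)--(c)} hold, then $A$ is not complete.
\endproclaim

\demo{Proof} Let $F_s$ be the set of all signed sums $\sum\pm a$, where $a$ runs
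over the whole of $A_1\cup\dots\cup A_s$. Thus
$$F_s=\{2u-S_s:\ u\in\FS(A_1\cup\dots\cup A_s)\}.$$
This set is symmetric, it lies in $[-S_s,S_s]$, and its elements have the parity
of $S_s$. We claim that
\begin{equation}\label{miss}
\text{no element of }F_s\text{ is congruent to }\pm v_s\text{ modulo }t_s .
\end{equation}
This is true for $F_0=\{0\}$. Assume it for $s$, and suppose that it fails for
$s+1$. By symmetry, some element of $F_{s+1}$ is congruent to $v_{s+1}$ modulo
$t_{s+1}$. Subtracting its signed sum over $A_{s+1}$ and using (c), we obtain an
element
$$f=v_{s+1}+jt_{s+1}+it_s\in F_s,\qquad
j\in\Z,\quad|i|\le Q,\quad i\equiv Q\ (\mathrm{mod}\ 2).$$
As $f\equiv S_s\pmod2$ and $t_s,t_{s+1}$ are odd, (a) shows that $j$ is even.

If $j\ge2$, then $f>S_s$ by (b). If $j\le-4$, then $f<-S_s$, because (b) gives
$$S_s+Qt_s+v_{s+1}<2t_{s+1}+2v_{s+1}<4t_{s+1}.$$
Hence $j=0$ or $j=-2$. By (a), $f\equiv v_s$ or $f\equiv-v_s$ modulo $t_s$
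respectively, contrary to \eqref{miss}. The claim is proved.

Since $t_s$ is odd, there is an integer $m_s\in[t_s,2t_s)$ with
$2m_s-S_s\equiv v_s\pmod{t_s}$. By \eqref{miss}, $m_s$ is not a finite sum from
$A_1\cup\dots\cup A_s$. All other elements of $A$ are at least $t_{s+1}>m_s$. So
$m_s\notin\FS(A)$ for every $s$.\done

\proclaim{Proposition 4.2} If {\rm(a), (b)} and {\rm(d)} hold, then
$G_\infty(A)=\{0\}$.
\endproclaim

\demo{Proof} Let $\theta\in G_\infty(A)$. Let
$\alpha_s,\beta_s\in(-\frac12,\frac12]$ represent $t_s\theta$ and $v_s\theta$
respectively. By (d) and Lemma 1.2,
\begin{equation}\label{tiny}
\frac{t_{s+1}}{t_s}\,\alpha_s\xrightarrow[s\to\infty]{}0 .
\end{equation}
By (a) we may write
$$t_{s+1}=q_st_s+v_s,\qquad v_{s+1}=\kappa_st_s+v_s$$
with integers $q_s,\kappa_s$. As $0<v_s<t_s$ for all $s$, we have
$0\le\kappa_s\le q_s\le t_{s+1}/t_s$. Multiplying by $\theta$ gives, modulo $1$,
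\begin{equation}\label{rec}
\alpha_{s+1}=q_s\alpha_s+\beta_s,\qquad\beta_{s+1}=\kappa_s\alpha_s+\beta_s .
\end{equation}
By \eqref{tiny}, the numbers $\alpha_s$, $q_s\alpha_s$ and $\kappa_s\alpha_s$ tend
to $0$. The first relation then shows that $\beta_s\to0$. So both relations in
\eqref{rec} hold in $\R$ for all large $s$, say for $s\ge s_0$.

For these $s$, the vectors $(t_s,v_s)$ and $(\alpha_s,\beta_s)$ obey the same
linear recursion. Its determinant is $q_s-\kappa_s=(t_{s+1}-v_{s+1})/t_s$. Hence
$\gamma_s:=(t_s\beta_s-v_s\alpha_s)/t_s$ satisfies
\begin{equation}\label{det}
\gamma_{s+1}=\Big(1-\frac{v_{s+1}}{t_{s+1}}\Big)\gamma_s\qquad(s\ge s_0).
\end{equation}
By (b), the product $\prod_s(1-v_s/t_s)$ is positive. But $\gamma_s\to0$, so
$\gamma_s=0$ for all $s\ge s_0$.

It follows that $(\alpha_s,\beta_s)=\tau\,(t_s,v_s)$ for $s\ge s_0$, with $\tau$
independent of $s$. Since $\alpha_s$ is bounded, $\tau=0$. Thus
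$t_s\theta=v_s\theta=0$ in $\T$. As $t_s$ is prime and $0<v_s<t_s$, we conclude
that $\theta=0$.\done

\subsection*{The construction}
Theorems 1(ii) and 2 are proved by the same recursion. For Theorem 1(ii) we are
given $M\le2\rho(\rho-1)$, and for Theorem 2 we put $M:=2\rho-2$. Fix $j_0\in\N$
with $\rho^{j_0}>M$, and set
$$Q:=(j_0+1)M(M-1)/2,\qquad\lambda:=\rho^2,\qquad\eps_s:=2^{-s-4}.$$

\smallskip\noindent{\it Choosing $t_{s+1}$ and $v_{s+1}$.}
Suppose that $t_s,v_s$ and $S_s$ are known, with $t_s$ prime and $0<v_s<t_s$. Call
a real number $X$ {\it suitable at stage $s$} if
\begin{equation}\label{suit}
S_s\le(2+\eps_s)X,\qquad(Q+M+2)\,t_s\le\eps_sX,
\end{equation}
and there is a prime
\begin{equation}\label{prime}
t_{s+1}\in[(1-2\eps_s)X,\ (1-\eps_s)X],\qquad t_{s+1}\equiv v_s\pmod{t_s}.
\end{equation}
By the prime number theorem for arithmetic progressions, such a prime exists once
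$X$ is large enough in terms of $t_s$ and $s$.

Given a suitable $X$, take $t_{s+1}$ as in \eqref{prime}. Then take
$v_{s+1}\in(6\eps_sX,7\eps_sX]$ in the residue class modulo $2t_s$ required by
(a). This is possible because $2t_s\le\eps_sX$. Condition (b) holds, since
$t_{s+1}\ge\frac78X>2t_s$ and
$$S_s+Qt_s\le(2+2\eps_s)X<2t_{s+1}+v_{s+1},\qquad
\frac{v_{s+1}}{t_{s+1}}\le8\eps_s=2^{-s-1}.$$
At stage $0$ we let $X$ be any suitable power of $\rho$.

\smallskip\noindent{\it Choosing $A_s$.}
Let $s\ge1$, write $t:=t_s$, and let $X$ be the number used at stage $s-1$. We
define {\it clusters} $K_0,K_1,\dots$ of $M$ elements each. The first ones are
$$K_j:=\{\lfloor\rho^j\rfloor t+it_{s-1}:\ 0\le i<M\}\qquad(0\le j\le j_0).$$
The later ones consist of multiples of $t$, and are specified in the two proofs
below. There we also specify a geometric progression $(X_n)$ with ratio $\rho$,
and check that
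\begin{equation}\label{sum}
\sum_{j<n}\ \sum_{a\in K_j}a\le2X_n+O(n),
\end{equation}
where the implied constant does not depend on $n$. We then put
$$A_s:=K_0\cup\dots\cup K_{n-1}$$
with $n>j_0+1$ so large that $X_n$ is suitable at stage $s$. This is possible by
\eqref{sum}. We use $X_n$ to choose $t_{s+1}$ and $v_{s+1}$. Condition (c) holds by
the choice of $Q$.

\demo{Proof of Theorem 1(ii)}
Put $X_n:=\rho^nX$, so that $X$ is a power of $\rho$ at every stage. The intervals
$$J_j:=(\rho^{j-1}X,\rho^jX]\qquad(j\ge0)$$
are consecutive blocks. For $j\le j_0$ we have $K_j\subset J_j$. Indeed, since
$\rho\ge2$ we have $\lfloor\rho^j\rfloor\ge\frac23\rho^j$, so
$$\min K_j\ge\tfrac23\cdot\tfrac78\,\rho^jX>\rho^{j-1}X .$$
Also, by \eqref{suit} and \eqref{prime},
$$\max K_j\le\rho^j(1-\eps_{s-1})X+\eps_{s-1}X\le\rho^jX .$$

For $j>j_0$, the block $J_j$ has length at least $\rho^{j_0}X>Mt$. Let $K_j$
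consist of the $M$ least multiples of $t$ in $J_j$. Each is at most
$\rho^{j-1}X+Mt$, so the left side of \eqref{sum} is at most
$$M\sum_{j<n}\rho^{j-1}X+O(n)\le\frac{M}{\rho(\rho-1)}\,X_n+O(n)\le2X_n+O(n).$$

The set $A_s$ has exactly $M$ elements in each of $J_0,\dots,J_{n-1}$. The next
block $J_n$ contains $t_{s+1}$ and is the first block of the next stage. So
$A_s\subset[t_s,t_{s+1})$, and $A$ has exactly $M$ elements in every large block.
The least elements of the clusters are multiples of $t$ in consecutive blocks, so
(d) holds. By Propositions 4.1 and 4.2, $A$ is incomplete and
$G_\infty(A)=\{0\}$.\done

\demo{Proof of Theorem 2}
Now $\rho$ is an integer and $M=2\rho-2$. Let $w:=\rho^{j_0+1}-M$, so that
$w>\rho^{j_0}>M$. Put
$$X_j:=\rho^{j-j_0-1}wt,\qquad K_j:=\{X_j+it:\ 0\le i<M\}\qquad(j>j_0).$$
The left side of \eqref{sum} is at most $MX_n/(\rho-1)+O(n)=2X_n+O(n)$. Each
cluster lies entirely below the next, because $Mt_{s-1}<t$ and $w>\rho^{j_0}>M$.
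Taking $n$ large, we also have $\max K_{n-1}<\frac78X_n\le t_{s+1}$.

We check that the $i$-th element of each cluster is at most $\rho$ times the
$i$-th element of the preceding cluster. This is clear from $K_j$ to $K_{j+1}$
when $j\ne j_0$. From $K_{j_0}$ to $K_{j_0+1}$ it holds because
$(w+i)t\le\rho^{j_0+1}t$. From the last cluster of $A_s$ to the first cluster of
$A_{s+1}$ it holds because
$$t_{s+1}+it_s\le X_n=\rho\min K_{n-1}.$$

In particular (d) holds, and $A=\{a_1<a_2<\cdots\}$ satisfies
$a_{k+M}\le\rho a_k$ for all $k$. If $a_k\le x<a_{k+1}$, then
$a_{k+1},\dots,a_{k+M}$ all lie in $(x,\rho x]$. Propositions 4.1 and 4.2 complete
the proof.\done

\section*{\S5 Remarks on the hypotheses}

\subsection*{Remark 5.1}
We have $G_1(A)\subset G_2(A)\subset G_\infty(A)$, and the examples have
$G_\infty(A)=\{0\}$. So the thresholds in Theorems 1 and 2 do not change if
Erd\H{o}s's condition $G_1(A)=\{0\}$ is replaced by Cassels's condition
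$G_2(A)=\{0\}$, or even by $G_\infty(A)=\{0\}$.

\subsection*{Remark 5.2}
The set $C$ cannot be omitted from Theorem 3. Take the set $A$ of Theorem 2 with
$\rho=2$. Let $B$ consist of the least elements of the clusters, and let
$B':=A\setminus B$. In each of $B$ and $B'$ the ratio of consecutive elements is
at most $2$, so both are filling. The proof of Proposition 4.2 uses only elements
of $B$, so $G_\infty(B)=\{0\}$. Nevertheless $B\cup B'$ is incomplete, and
therefore $\FS(B)$ does not contain arbitrarily long intervals.

\subsection*{Remark 5.3}
We have not determined $M^*_\rho$ for $1<\rho<2$. Both halves of the argument use
$\rho\ge2$. It enters the estimates of Lemma 3.1, and in \S4 it ensures that every
block after the one containing $t_s$ has a multiple of $t_s$ in it.

\subsection*{Remark 5.4}
The examples with $M=2\rho(\rho-1)$ satisfy $\liminf_x\Sigma_A(x)/x=2$, while the
sets in Theorem 1(i) satisfy $\liminf_x\Sigma_A(x)/x>2$. We do not know whether
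this last inequality, together with $G_1(A)=\{0\}$, implies strong completeness
without any assumption on blocks.

\end{document}
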